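\documentclass[pra,twocolumn,longbibliography]{revtex4-1}
\usepackage{amsmath,amssymb,braket,times}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Asymptotically optimal generation of multiphoton W entanglement from spatial indistinguishability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two independent photons distributed over two regions yield a Bell state upon coincidence detection. For its $N$-photon extension, the W state, the best known passive schemes without feed-forward succeed with probability about $1/(eN^2)$. We give a setup that produces this state exactly, without auxiliary photons, with probability above $\kappa/(N-1)$, where $\kappa=(3+2\sqrt3)/36\simeq0.18$. We prove that both the scaling and the constant are asymptotically optimal among all passive networks fed by single photons and postselected on a fixed coincidence. For Dicke states with a fixed number $k$ of excitations, we raise the probability from order $N^{-2k}$ to the optimal order $N^{-k}$.
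\end{abstract}

\maketitle

Photons are the natural carriers of entanglement between the nodes of a quantum network, but they hardly interact. Their indistinguishability offers a substitute for interaction. In the framework of spatially localized operations and classical communication (sLOCC) \cite{LFC}, independent particles are spread over separated regions, and the events with one particle per region are kept. Sun \emph{et al.} \cite{Sun} used this method to prepare a tunable two-photon entangled state, obtaining a Bell state with probability $1/2$, and to teleport a polarization qubit. They indicated multiphoton entanglement as the next step.

The $N$-party state with a single shared excitation, which extends that Bell state, is the W state \cite{DVC}. Symmetric multiports generate it with a rapidly vanishing probability \cite{LimBeige}. The best photonic schemes without feed-forward known to us reach $1/(eN^2)$ asymptotically, with one auxiliary photon \cite{Kim} or with none \cite{Blasiak}. Feed-forward raises the former to $1/(eN)$. The recent extension to Dicke states with $k$ excitations uses $k$ auxiliary photons and reaches order $N^{-2k}$, or $N^{1-2k}$ with feed-forward \cite{Bhatti}. Fermions give W states with probability of order $1/N$ \cite{Bellomo,Mahdavipour}, an advantage ascribed to Pauli exclusion \cite{Colloquium}. An optimum is known for the local expansion of an existing W state \cite{Ikuta}. To our knowledge, the limit for general networks of independent photons has not been determined.

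Here we determine this limit for large $N$. We show that the best probability of postselecting the W state is
\begin{equation}\label{main}
P_\mathrm{opt}=\frac{\kappa+O(N^{-1/8})}{N},\qquad \kappa=\frac{3+2\sqrt3}{36}.
\end{equation}
It is attained by a network that reduces to the scheme of Ref.~\cite{Sun} for $N=2$. We then find the optimal scaling for Dicke states, and we use the generated entanglement to teleport a qubit onto $N-1$ distant photons.

\textbf{Theory.} By a \emph{scheme} we mean the following. A number $M\ge N$ of identical photons, one in each of $M$ orthogonal modes, enter a fixed passive linear network. The network may have any number of vacuum inputs and any losses. Each of $N$ regions collects one spatiotemporal mode with two polarizations, $H$ and $V$. An event is accepted when each region contains one photon and each of $M-N$ prescribed auxiliary modes contains one photon. The usual sLOCC measurement is the case $M=N$.

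Let $A$ be the $M\times M$ matrix of single-photon amplitudes from the inputs (columns) to the $H$ modes and the auxiliary modes (rows). Let $B$ be the corresponding matrix for the $V$ modes, with zero rows in the auxiliary positions. Unitarity requires
\begin{equation}\label{adm}
A^\dagger A+B^\dagger B\le I,
\end{equation}
and every such pair can be realized \cite{Reck}. The amplitude $\chi_S$ of the accepted event with $V$ photons exactly in the set $S$ of regions is a permanent \cite{Scheel}, namely that of $A$ with the rows in $S$ replaced by those of $B$. The success probability is $P=\sum_S|\chi_S|^2$, and
\begin{equation}\label{gen}
f(t):=\per(A+tB)=\sum_S t^{|S|}\chi_S .
\end{equation}

The Dicke state $\ket{D_N^k}$ is the uniform superposition of the configurations with $|S|=k$, and $\ket{W_N}=\ket{D_N^1}$. If the postselected state has fidelity (squared overlap) $F$ with $\ket{D_N^k}$, the coefficient $f_k$ of $t^k$ in Eq.~(\ref{gen}) satisfies
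\begin{equation}\label{fk}
|f_k|^2=\binom Nk PF .
\end{equation}

\textbf{Setup and state preparation.} Put $n=N-1$ and call the regions $\mathrm L,\mathrm R_1,\dots,\mathrm R_n$. We use $n$ photons polarized $H$ and one polarized $V$.

The $H$ photons cross a tree of $n-1$ beam splitters that maps the uniform superposition of their modes onto one port. A beam splitter of reflection amplitude $\sin\alpha$ on that port diverts light to L. The tree is then undone, and its outputs go to $\mathrm R_1,\dots,\mathrm R_n$. With $c=1-\cos\alpha$, the $j$th wave packet becomes
\begin{equation}\label{psij}
\ket{\psi_j}=\ket{\mathrm R_j}-\frac cn\sum_{i=1}^n\ket{\mathrm R_i}+\frac{\sin\alpha}{\sqrt n}\ket{\mathrm L}.
\end{equation}
These states are orthonormal because $\sin^2\alpha=2c-c^2$. The $V$ photon is split independently into
\begin{equation}
\ket{\psi'}=\cos\beta\ket{\mathrm L}+\frac{\sin\beta}{\sqrt n}\sum_{i=1}^n\ket{\mathrm R_i}.
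\end{equation}
The network has $3N-4$ beam splitters and one polarization combiner per region. The two polarizations meet only at detection, whereas for $N>2$ the $H$ photons interfere among themselves beforehand.

Postselection leaves the unnormalized state (see appendix~\ref{app:A})
\begin{equation}\label{out}
w_0\cos\beta\ket V_\mathrm{L}\ket{H}^{\otimes n}+\frac{w_1\sin\alpha\sin\beta}{\sqrt n}\ket H_\mathrm{L}\ket{W_n},
\end{equation}
where
\begin{equation}\label{wj}
w_j=\sum_{l=0}^{n-j}\binom{n-j}{l}(j+l)!\Big(-\frac cn\Big)^l .
\end{equation}
Adjusting $\beta$ thus gives exactly any state
\begin{equation}\label{Wq}
\ket{W(q)}=\sqrt q\ket V_\mathrm{L}\ket H^{\otimes n}+\sqrt{1-q}\ket H_\mathrm{L}\ket{W_n},
\end{equation}
with a probability fixed by
\begin{equation}\label{Pq}
\frac1P=\frac{q}{w_0^2}+\frac{(1-q)n}{w_1^2\sin^2\alpha}.
\end{equation}
For $N=2$ one has $w_0=\cos\alpha$ and $w_1=1$. Equation~(\ref{Wq}) is then the tunable state of Ref.~\cite{Sun}, and $q=1/2$, $\alpha=\pi/4$ gives $P=1/2$.

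For general $N$ we take $\cos\alpha=\sqrt3-1$. Appendix~\ref{app:A} shows that then $w_0\ge\sqrt3-1$ and $w_1^2\sin^2\alpha\ge\kappa$ for every $n$. Since $\kappa/(\sqrt3-1)^2<0.34$,
\begin{equation}\label{lowq}
P\ge\frac{\kappa}{(1-q)n+0.34\,q}.
\end{equation}
The state $\ket{W_N}$ corresponds to $q=1/N$ and is obtained with
\begin{equation}\label{low}
P\ge\frac{\kappa N}{(N-1)^2+0.34}>\frac{\kappa}{N-1}.
\end{equation}

For comparison, the scheme of Ref.~\cite{Blasiak} has probability
\begin{equation}\label{old}
\max_{0\le y\le1}\frac{Ny(1-y)^n}{y+n^2(1-y)}\le\frac{N}{n^3}\Big(1-\frac1n\Big)^{n-1}.
\end{equation}
As $(1-1/n)^{n-1}\le4/9$ for $n\ge3$, the first bound in Eq.~(\ref{low}) exceeds this for every $N\ge4$. The ratio grows as $e\kappa N\simeq0.49N$ (see Table~\ref{tab}).

\begin{table}[b]
\begin{ruledtabular}
\begin{tabular}{rcc}
$N$ & Ref.~\cite{Blasiak} (at most) & This setup (at least)\\ \hline
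4 & $6.6\times10^{-2}$ & $7.6\times10^{-2}$\\
10 & $5.4\times10^{-3}$ & $2.2\times10^{-2}$\\
30 & $4.7\times10^{-4}$ & $6.4\times10^{-3}$\\
100 & $3.9\times10^{-5}$ & $1.8\times10^{-3}$
\end{tabular}
\end{ruledtabular}
\caption{Probability of obtaining $\ket{W_N}$ from $N$ single photons, as given by the closed formulas (\ref{old}) and (\ref{low}).}\label{tab}
\end{table}

Removing one particle coherently and filling the vacancy with a particle of opposite pseudospin is the idea of Refs.~\cite{Bellomo,Kim,Blasiak}; see also Ref.~\cite{Sculpt}. The gain here comes from the way the photon is removed. In Refs.~\cite{Kim,Blasiak} every photon is tapped. Without feed-forward, all but one of the collective modes of the tapped light are discarded, which costs a factor $1/N$. We tap only the useful collective mode. This lets the remaining photons collide, but the collisions cost only a constant factor.

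\textbf{Optimality of the success probability.} The converse is proved in appendices~\ref{app:B}--\ref{app:E} and reads as follows.

\emph{Let $F_0>0$. Consider any scheme whose postselected state has no $\ket H^{\otimes N}$ component and has fidelity $F\ge F_0$ with $\ket{W_N}$. Then}
\begin{equation}\label{up}
P\le\frac{\kappa+O(N^{-1/8})}{NF},
\end{equation}
\emph{where the implied constant depends only on $F_0$. In particular, it does not depend on the number of auxiliary photons.}

Taking $F=1$ and using Eq.~(\ref{low}) gives Eq.~(\ref{main}). The state $\ket{W(q)}$ has $F\ge(1-q)(1-1/N)$, so Eq.~(\ref{lowq}) is also asymptotically optimal for every fixed $q<1$.

Small errors do not evade the limit. If the output has fidelity at least $1-\epsilon$ with $\ket{W_N}$, for sufficiently small $\epsilon$ and with no other assumption, then
\begin{equation}\label{robust}
NP\le\kappa+O(\epsilon)+O(N^{-1/8}).
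\end{equation}

The proof has three steps. An efficient network must send almost every photon, nearly undisturbed, to one output. Such photons can be eliminated from the permanent, leaving a smaller network and a determinant. Finally, one inequality bounds the smaller network, whatever its size, and produces the constant $\kappa$.

For fermions the optimum is exactly $1/N$ (see appendix~\ref{app:E}). Particle statistics therefore changes the optimal rate by the asymptotic factor $\kappa$ and leaves its scaling unchanged. The value $1/(eN)$ of Ref.~\cite{Kim} is about twice $\kappa/N$. It requires accepting $N$ different auxiliary outcomes and correcting the state by feed-forward, so it lies outside our class of schemes. Equation~(\ref{up}) shows that no scheme in the class can match it for large $N$.

\textbf{Dicke states.} The setup extends to $k$ excitations by sharing the tapped mode among $k$ regions. With $N-k$ photons polarized $H$ and $k$ polarized $V$, it gives $\ket{D_N^k}$ exactly. For fixed $k$, fixed $0<\alpha<\pi/2$ and large $N$, the probability is (see appendix~\ref{app:F})
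\begin{equation}\label{dlow}
P=\frac{(k!)^3\sin^{2k}\alpha}{k^{2k}(2-\cos\alpha)^{2k+2}}\,\frac{1+o(1)}{N^k}.
\end{equation}
For $k\ge2$ this scaling exceeds even the feed-forward result $N^{1-2k}$ of Ref.~\cite{Bhatti}. Conversely, for all $N$ and $k$, every scheme producing $\ket{D_N^k}$ obeys (see appendix~\ref{app:B})
\begin{equation}\label{dup}
P\le9^k\Big/\binom Nk .
\end{equation}
The order $N^{-k}$ is thus optimal for each fixed $k$.

\textbf{Quantum teleportation.} For $q=1/2$, the photon in L is maximally entangled with the qubit spanned by $\ket H^{\otimes n}$ and $\ket{W_n}$. Weighted W states of this kind are known to allow perfect teleportation \cite{AgrawalPati}. By Eq.~(\ref{lowq}), our setup prepares this state with $P>2\kappa/N$.

Let an additional photon be in the state $a_H\ket H+a_V\ket V$. A linear-optical Bell analyzer projects it, together with the photon in L, onto $(\ket{HV}\pm\ket{VH})/\sqrt2$. Each outcome has conditional probability $1/4$ and leaves the remote photons in
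\begin{equation}
a_H\ket H^{\otimes n}\pm a_V\ket{W_n}.
\end{equation}
A local $\sigma_z$ in every $\mathrm R_i$ removes the minus sign. Conditioned on one photon in each $\mathrm R_i$, the qubit is transferred with unit fidelity. The overall probability is above $\kappa/N$.

\textbf{Conclusion.} We have extended the two-photon entangling scheme of Ref.~\cite{Sun} to $N$ photons at the asymptotically optimal rate. The setup gains a factor of order $N$ over earlier passive schemes without feed-forward for W states, and of order $N^k$ for Dicke states. It needs no auxiliary photons and a number of elements linear in $N$.

The results are theoretical, and the achievable rates assume ideal photons and components. As in all sLOCC protocols, the states are conditional on the final coincidence. The exact optimum at finite $N$, the optimal constants for $k\ge2$, and the limit with several accepted auxiliary outcomes remain open.

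\appendix

\section{Success probability of the setup}\label{app:A}

By Eq.~(\ref{psij}), the row of amplitudes from the $H$ photons to $\mathrm R_i$ is $e_i^T-(c/n)\mathbf 1^T$, where $\mathbf 1$ is the all-ones vector. The row for L is $(\sin\alpha/\sqrt n)\mathbf 1^T$.

Consider the $n\times n$ matrix made of $n-j$ distinct rows $e_i^T-(c/n)\mathbf 1^T$ and $j$ rows $\mathbf 1^T$. Expand its permanent by choosing the term $-(c/n)\mathbf 1^T$ in $l$ rows. The remaining unit vectors fix their columns and leave an all-ones matrix of order $j+l$, whose permanent is $(j+l)!$. The total is the number $w_j$ of Eq.~(\ref{wj}).

If the $V$ photon is in L, the amplitude is therefore $w_0\cos\beta$. If it is in $\mathrm R_i$, the amplitude is $w_1\sin\alpha\sin\beta/n$. This proves Eq.~(\ref{out}), and Eq.~(\ref{Pq}) follows from $\cos^2\beta+\sin^2\beta=1$.

Now let $c=2-\sqrt3$, for which $\sin^2\alpha/(1+c)^4=\kappa$. The terms of Eq.~(\ref{wj}) alternate in sign, and the ratio of consecutive moduli is at most $(j+1)c$. This is below $1$ for $j\le2$, so
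\begin{equation}\label{alt}
w_0\ge1-c,\qquad w_1\ge1-2c,\qquad w_2\le2 .
\end{equation}
It remains to show $w_1\ge(1+c)^{-2}$. For $n=1$ we have $w_1=1$. For $n\ge2$, write
\begin{equation}
w_j=\int_0^\infty x^je^{-x}u^{n-j}\,dx,\qquad u=1-\frac{cx}n .
\end{equation}
Integration by parts, together with $1=u+cx/n$, gives
\begin{align}
w_0&=1-c\Big(w_0+\frac cnw_1\Big),\\
w_1&=w_0+\frac cnw_1-c\Big(1-\frac1n\Big)\Big(w_1+\frac cnw_2\Big).
\end{align}
Eliminating $w_0$,
\begin{equation}
(1+c)^2w_1=1+\frac cn\Big[(2+c)w_1-c(1+c)\frac{n-1}{n}w_2\Big].
\end{equation}
By Eq.~(\ref{alt}), the bracket is at least $(2+c)(1-2c)-2c(1+c)>0$, as required.

\section{General bound and structure of efficient networks}\label{app:B}

We write $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$ for the operator, Frobenius and trace norms, and $|\cdot|$ for the length of a vector. A contraction is a matrix with $\|X\|\le1$. Set
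\begin{equation}
K=I-A^\dagger A\ge B^\dagger B,\qquad\mu=\tr K\ge\|B\|_2^2 .
\end{equation}
We prove two statements.

(i) \emph{If $f_0=\dots=f_{k-1}=0$, then $|f_k|\le3^ke^{-\mu/50}$.}

(ii) \emph{If $f_0=0$ and $|f_1|\ge\sqrt\kappa$, then $\mu$ and $\sum_{i=1}^M\varepsilon_i$ are bounded by absolute constants, where $\varepsilon_i=1-\max_j|A_{ij}|^2$.}

Statement (i) and Eq.~(\ref{fk}) give Eq.~(\ref{dup}). Statement (ii) is related to the stability theorem of Berkowitz and Devlin \cite{BD} for contractions with a large permanent, which also rests on concentration of a random estimator. Here the permanent itself vanishes, and we need a bound independent of $M$.

\emph{Proof of (i).} Let $x\in\mathbb C^M$ have independent entries, uniform on the unit circle. Expanding the product gives the standard formula $\per X=\E\prod_i\bar x_i(Xx)_i$ \cite{Gurvits,AH}. Apply the inequality
\[
r\le e^{r-1}=e^{(r^2-1)/2-(r-1)^2/2}
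\]
to each $r=|(Xx)_i|$. This gives
\begin{equation}\label{glynn}
|\per X|\le\E\exp\Big[\tfrac12x^\dagger(X^\dagger X-I)x-\tfrac12d_X^2\Big],
\end{equation}
where $d_X^2=\sum_i(|(Xx)_i|-1)^2$. For $X=A+tB$ with $|t|=1/3$,
\begin{equation}
X^\dagger X-I\le\Lambda:=-\tfrac12K+tA^\dagger B+\bar tB^\dagger A .
\end{equation}

Let $\hat B$ be $B$ with the rows of $(K-B^\dagger B)^{1/2}$ appended, and let $\hat A$ be $A$ with $M$ zero rows appended. Then $\hat B^\dagger\hat B=K$ and $\hat A^\dagger\hat B=A^\dagger B$, and stacking $\hat A$ on $\hat B$ gives an isometry. Hence $\Lambda$ is a compression of
$\bigl(\begin{smallmatrix}0&t\\ \bar t&-1/2\end{smallmatrix}\bigr)\otimes I$,
and its spectrum lies in $[-2/3,1/6]$. Moreover, $\Lambda=Q^\dagger\hat B+\hat B^\dagger Q$ with $Q=\bar t\hat A-\hat B/4$ and $\|Q\|\le(1/9+1/16)^{1/2}=5/12$. The off-diagonal part $\Lambda_0$ of $\Lambda$ therefore satisfies
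\begin{equation}\label{L0}
\|\Lambda_0\|\le\tfrac56,\qquad\|\Lambda_0\|_2\le\tfrac56\sqrt\mu .
\end{equation}
Since $x^\dagger\Lambda x=\tr\Lambda+x^\dagger\Lambda_0x$, Eq.~(\ref{glynn}) implies
\begin{equation}\label{ftilde}
|\tilde f(t)|\le e^{-\mu/4}\,\E\,e^{x^\dagger\Lambda_0x/2-d_X^2/2},
\end{equation}
where $\tilde f(t)=f(t)e^{-t\tr A^\dagger B}$.

Let $g_j=\rho_jx_j$ be standard complex Gaussian variables, so that $\E\rho_j=\sqrt\pi/2$. Because $\Lambda_0$ has zero diagonal, the average of $g^\dagger\Lambda_0g$ over the moduli is $(\pi/4)x^\dagger\Lambda_0x$. For $p\in\{1,3/2\}$, Jensen's inequality gives
\[
\E\,e^{px^\dagger\Lambda_0x/2}\le\E\,e^{(2p/\pi)g^\dagger\Lambda_0g}=\det\Big(I-\frac{2p}\pi\Lambda_0\Big)^{-1}.
\]
By Eq.~(\ref{L0}), the eigenvalues $\lambda$ of $(2p/\pi)\Lambda_0$ obey $|\lambda|\le\lambda_p:=5p/(3\pi)<1$, $\sum\lambda=0$ and $\sum\lambda^2\le\lambda_p^2\mu$. The power series of $\omega(\lambda)=-\ln(1-\lambda)-\lambda$ shows that $\omega(\lambda)\le(\lambda/\lambda_p)^2\omega(\lambda_p)$. Thus
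\begin{equation}\label{mgf}
\E\,e^{px^\dagger\Lambda_0x/2}\le e^{\mu\omega(\lambda_p)} .
\end{equation}
As $\omega(\lambda_1)<0.23$, we find $|\tilde f(t)|\le e^{-\mu/50}$ on $|t|=1/3$. Under the hypothesis of (i), the coefficient of $t^k$ in $\tilde f$ is $f_k$. Cauchy's estimate completes the proof.

\emph{Proof of (ii).} Statement (i) gives $\mu=O(1)$. By Cauchy's estimate, some $t$ with $|t|=1/3$ has $|\tilde f(t)|\ge\sqrt\kappa/3$. For this $t$, apply H\"older's inequality with exponents $3/2$ and $3$ to Eq.~(\ref{ftilde}), and use Eq.~(\ref{mgf}). It follows that $\E e^{-3d_X^2/2}$ exceeds a positive absolute constant.

The quantity $d_X$ is the distance of $Xx$ from the set of vectors with unimodular entries. As a function of the phases of $x$, it has Lipschitz constant at most $\|X\|\le\sqrt{10}/3$. The Poincar\'e inequality on the torus, $\mathrm{Var}\,h\le\E|\nabla h|^2$, gives $\mathrm{Var}\,d_X\le10/9$. With $m=\E d_X$, Chebyshev's inequality yields
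\[
\E e^{-3d_X^2/2}\le e^{-3m^2/8}+\frac{40}{9m^2}.
\]
Hence $m=O(1)$ and $\E d_X^2=O(1)$. Since $d_A\le d_X+|Bx|/3$ and $\E|Bx|^2\le\mu$, also $\E d_A^2=O(1)$.

Fix a row $i$. Put $z=(Ax)_i$, $v_i=\E|z|^2\le1$ and $\xi=|z|^2-v_i$. Then
\begin{equation}\label{xi}
\E\xi^2=\sum_{j\ne l}|A_{ij}A_{il}|^2=v_i^2-\sum_j|A_{ij}|^4\ge v_i^2-1+\varepsilon_i .
\end{equation}
Multiplying the $x_j$ by independent random signs does not change their law. At fixed $x$, it turns $\xi$ into a real quadratic polynomial in the signs, with second moment at most $2\E\xi^2$. Bonami's lemma \cite{OD} bounds the fourth moment of such a polynomial by $81$ times its squared second moment. So $\E\xi^4\le324(\E\xi^2)^2$. H\"older's inequality $(\E\xi^2)^3\le(\E|\xi|)^2\,\E\xi^4$ then gives $\E\xi^2\le324(\E|\xi|)^2$. In turn,
\[
\E|\xi|\le2\,\E\big||z|^2-1\big|\le4\big[\E(|z|-1)^2\big]^{1/2}.
\]
Sum Eq.~(\ref{xi}) over the rows and use $\sum_i(1-v_i)=\mu$. The result is $\sum_i\varepsilon_i\le2\mu+5184\,\E d_A^2=O(1)$.

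\section{Elimination of almost undisturbed photons}\label{app:C}

Let $\Gamma(X)$ denote the bosonic second quantization of a matrix $X$, that is, the direct sum of its symmetric tensor powers. It respects products and adjoints, maps contractions to contractions, and is monotone on positive matrices. Its matrix elements between states with at most one photon per mode are permanents of submatrices of $X$. In particular, $|\per X|\le1$ for a contraction. Empty permanents and determinants equal $1$.

Let $X$ be a square contraction, and split its indices into sets $b$ and $h$. Define
\begin{equation}\label{GC}
\begin{gathered}
C=(2I-X_{bb})^{-1},\qquad G=X_{hh}+X_{hb}CX_{bh},\\
\Phi_b(X)=\det C\,\per G .
\end{gathered}
\end{equation}
Clearly $\|C\|\le1$. For a vector $y$ on $h$, set $y'=CX_{bh}y$. Then
\begin{equation}\label{loop}
X\binom{y}{y'}=\binom{Gy}{2y'},
\end{equation}
so $|Gy|^2+3|y'|^2\le|y|^2$ and $G$ is a contraction. We claim that
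\begin{equation}\label{elim}
|\per X-\Phi_b(X)|\le288\sum_{i\in b}|1-X_{ii}|^2 .
\end{equation}
Physically, the photons in $b$ act as thermal light with one photon per mode, as suggested by the quantum central limit theorem \cite{CH}. The determinant is the one in MacMahon's master theorem \cite{MacMahon}. The proof uses neither result.

First let $b$ consist of one index, and write
$X=\bigl(\begin{smallmatrix}X_0&u\\ v^T&x\end{smallmatrix}\bigr)$
and $\delta=|1-x|$. Rows and columns have length at most $1$, so $|u|^2,|v|^2\le1-|x|^2\le2\delta$. Expand $\per(X_0+zuv^T)=\sum_lp_lz^l$, with
\[
p_l=l!\sum_{|J|=|J'|=l}u_Jv_{J'}\per X_0(J|J').
\]
Here $u_J=\prod_{i\in J}u_i$, and $(J|J')$ denotes deletion of rows $J$ and columns $J'$. The permanents in this sum form a block of the contraction $\Gamma(X_0)$, and $\sum_J|u_J|^2\le|u|^{2l}/l!$. Hence $|p_l|\le(|u||v|)^l\le(2\delta)^l$.

We have $\per X=xp_0+p_1$. With $z=1/(2-x)$, so that $|z|\le1$,
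\[
\Phi_b(X)-\per X=(z-x)p_0+(z^2-1)p_1+\sum_{l\ge2}z^{l+1}p_l .
\]
Now $z-x=z(1-x)^2$ and $|z^2-1|\le2\delta$. For $\delta\le1/4$, the three terms are at most $\delta^2$, $4\delta^2$ and $8\delta^2$ in modulus. For $\delta>1/4$, the left side is at most $2$ in modulus. The error is thus at most $32\delta^2$ in all cases.

For general $b$, eliminate the indices one at a time. The matrix $G$ is the Schur complement of the $b$ block in $X-2\Pi_b$, where $\Pi_b$ projects on $b$. By the quotient property of Schur complements, the successive eliminations produce $G$, and their factors $z$ multiply to $\det C$. After a subset of indices is eliminated, Eq.~(\ref{GC}) shows that a remaining diagonal entry differs from $X_{ii}$ by at most $1-|X_{ii}|^2\le2|1-X_{ii}|$. So the step at index $i$ has $\delta\le3|1-X_{ii}|$. All intermediate matrices are contractions, and all accumulated prefactors have modulus at most $1$. Adding the errors gives Eq.~(\ref{elim}).

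\section{Sharp bound for the reduced network}\label{app:D}

For square matrices $G$ and $Q$ of the same order, define
\begin{equation}
\partial(G;Q)=\frac{d}{dz}\per(G+zQ)\Big|_{z=0}.
\end{equation}
Let $\ket{\mathbf 1}$ be the state with one photon per mode, and let $\hat a(y)=\sum_j\bar y_j\hat a_j$. Since $\bra{\mathbf 1}\hat a_i^\dagger\Gamma(G)\hat a_j\ket{\mathbf 1}=\per G(i|j)$, for $Q=\sum_ry_rz_r^\dagger$ we have
\begin{equation}\label{fock}
\partial(G;Q)=\sum_r\bra{\mathbf 1}\hat a(y_r)^\dagger\,\Gamma(G)\,\hat a(z_r)\ket{\mathbf 1}.
\end{equation}
On positive matrices, $\partial$ is therefore nonnegative and monotone in both arguments.

We first prove an inequality of Schwarz--Pick type: for $0\le T\le I$,
\begin{equation}\label{pick}
\partial(T;I-T^2)\le1-(\det T)^2 .
\end{equation}
By continuity we may assume that $T$ has eigenvalues $e^{-\theta_j}$ with finite $\theta_j\ge0$. Let $\hat n_j$ count the photons in its $j$th eigenmode, and put $\hat\Theta=\sum_j\theta_j\hat n_j$. Equation~(\ref{fock}) gives
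\begin{align*}
\partial(T;I-T^2)&=\Big\langle e^{-\hat\Theta}\sum_j2\hat n_j\sinh\theta_j\Big\rangle\\
&\le\big\langle1-e^{-2\hat\Theta}\big\rangle\le1-e^{-2\langle\hat\Theta\rangle},
\end{align*}
with averages taken in $\ket{\mathbf 1}$. The first inequality uses the superadditivity of $\sinh$ on $[0,\infty)$ and the integer spectrum of $\hat n_j$. The second is Jensen's inequality. Every normalized mode has mean occupation $1$ in $\ket{\mathbf 1}$, so $\langle\hat\Theta\rangle=\sum_j\theta_j$. This proves Eq.~(\ref{pick}).

Now take $X$, $C$ and $G$ as in appendix~\ref{app:C}. Let $X'$ vanish outside the rows in $b$ and satisfy $X^\dagger X+X'^\dagger X'\le I$. Set
\begin{equation}\label{YZ}
Y=X_{hb}C,\qquad Z=X'_{bh}+X'_{bb}CX_{bh}.
\end{equation}
The derivative of $G$ in the direction $X'$ is $YZ$. We claim that
\begin{equation}\label{key}
|\det C|^2\,|\partial(G;YZ)|^2\le\kappa .
\end{equation}

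We need three consequences of the contraction property. First, $X'$ maps the vector $(y,y')$ of Eq.~(\ref{loop}) to $Zy$. Hence $|Gy|^2+3|y'|^2+|Zy|^2\le|y|^2$, so that
\begin{equation}\label{c1}
Z^\dagger Z\le I-G^\dagger G .
\end{equation}
Second, the block identity $(I,Y)X=(G,2Y)$ and $XX^\dagger\le I$ give
\begin{equation}\label{c2}
GG^\dagger\le I-3YY^\dagger=:T^2,\qquad0\le T\le I .
\end{equation}
Third, for a unit vector $v$ on $b$, $X$ maps $(0,Cv)$ to $(Yv,2Cv-v)$. Thus $|Yv|^2+|2Cv-v|^2\le|Cv|^2$, which rearranges to $|3Cv-2v|^2\le1-3|Yv|^2$. Consequently
\begin{equation}\label{c3}
|Cv|\le\tfrac13\Big(2+\sqrt{1-3|Yv|^2}\Big).
\end{equation}

Let $v$ run over an orthonormal eigenbasis of $Y^\dagger Y$, and call $s_j\in[0,1]$ the square roots in Eq.~(\ref{c3}). Their product is $s:=\det T$. Hadamard's inequality gives
\begin{equation}\label{det}
|\det C|\le\prod_j\frac{2+s_j}3\le\frac{2+s}3 .
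\end{equation}
The last step follows by induction from
\[
3(2+s_1s_2)-(2+s_1)(2+s_2)=2(1-s_1)(1-s_2)\ge0 .
\]

A singular value decomposition gives $G=G_1G_2$ with $G_1G_1^\dagger=\sqrt{GG^\dagger}$ and $G_2^\dagger G_2=\sqrt{G^\dagger G}$. The Cauchy--Schwarz inequality applied to Eq.~(\ref{fock}) then yields
\[
|\partial(G;YZ)|^2\le\partial\big(\sqrt{GG^\dagger};YY^\dagger\big)\,\partial\big(\sqrt{G^\dagger G};Z^\dagger Z\big).
\]
The second factor is at most $1$, by Eqs.~(\ref{c1}) and (\ref{pick}). By Eq.~(\ref{c2}) and the operator monotonicity of the square root, $\sqrt{GG^\dagger}\le T$. The first factor is thus at most $\partial(T;I-T^2)/3\le(1-s^2)/3$. Together with Eq.~(\ref{det}), this bounds the left side of Eq.~(\ref{key}) by
\begin{equation}
\max_{0\le s\le1}\frac{(1-s^2)(2+s)^2}{27}=\frac{3+2\sqrt3}{36}=\kappa .
\end{equation}
The maximum is at $s=(\sqrt3-1)/2$.

\section{Proof of optimality}\label{app:E}

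\emph{Proof of Eq.~(\ref{up}).} By hypothesis $f_0=0$ and $|f_1|^2=NPF$. Statement (i) gives $|f_1|\le3$, so $NP\le9/F_0$ and it suffices to treat large $N$. We must show $|f_1|\le\sqrt\kappa+O(\zeta)$, where $\zeta=N^{-1/8}$. We may assume $|f_1|\ge\sqrt\kappa$, so that statement (ii) applies.

Let $b$ be the set of regions with $\varepsilon_i\le N^{-3/4}$. All other rows, including the auxiliary ones, form $h$. By (ii), only $O(N^{3/4})$ regions lie outside $b$. By the Cauchy--Schwarz inequality, they contribute $O(\sqrt{N^{3/4}P})=O(\zeta)$ to $f_1=\sum_i\chi_{\{i\}}$. Hence
\begin{equation}\label{bulk}
\sum_{i\in b}\chi_{\{i\}}=f_1+O(\zeta),\qquad\sum_{i\in b}\varepsilon_i^2=O(N^{-3/4}).
\end{equation}

The largest entries of the rows of $A$ in $b$ have squared modulus above $1/2$, so they lie in distinct columns. Relabelling and rephasing the input photons changes the output only by a global phase. We may therefore take $A_{ii}=\sqrt{1-\varepsilon_i}$ for $i\in b$. Equation~(\ref{adm}) then gives $|B_{ii}|^2\le\varepsilon_i$.

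Let $X(\tau)$ have rows $A_i\cos\tau+B_i\sin\tau$ for $i\in b$, and rows $A_i$ otherwise. This describes a polarization rotation in the regions of $b$. Its derivative $X'$ vanishes outside $b$, and $X^\dagger X+X'^\dagger X'\le I$. We consider
\[
0\le\tau\le\tau_0:=\zeta/\sqrt N,\qquad\text{so that}\quad\zeta\tau_0=N^{-3/4}.
\]

By multilinearity,
\[
\per X(\tau)=(\cos\tau)^{|b|}\sum_{S\subseteq b}(\tan\tau)^{|S|}\chi_S .
\]
The prefactor is $1-O(\zeta^2)$. The terms with $|S|\ge2$ sum in modulus to at most
\[
\sqrt P\Big[\sum_{l\ge2}\frac{(N\tan^2\tau)^l}{l!}\Big]^{1/2}=O(\sqrt PN\tau^2)=O(\zeta\tau).
\]
With Eq.~(\ref{bulk}), we get $\per X(\tau)=\tau f_1+O(\zeta\tau)$.

For $i\in b$ we have $|1-X_{ii}(\tau)|\le2(\varepsilon_i+\tau^2)$. The error in Eq.~(\ref{elim}) is therefore $O(N^{-3/4}+N\tau_0^4)=O(\zeta\tau_0)$. Writing $\Phi(\tau)=\Phi_b(X(\tau))$, we obtain, uniformly on $[0,\tau_0]$,
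\begin{equation}\label{Phi}
\Phi(\tau)=\tau f_1+O(\zeta\tau_0).
\end{equation}

On the other hand, differentiating the definition (\ref{GC}) gives the exact formula
\begin{equation}
\Phi'=\det C\;\partial(G;YZ)+\Phi\,\tr(CX'_{bb}).
\end{equation}
The first term has modulus at most $\sqrt\kappa$, by Eq.~(\ref{key}). In the second, $\Phi=O(\tau_0)$ by Eq.~(\ref{Phi}), and
\[
|\tr(CX'_{bb})|\le\|X'_{bb}\|_1\le N\tau_0+\sqrt{N\mu}=O(\sqrt N).
\]
So $|\Phi'|\le\sqrt\kappa+O(\zeta)$ on $[0,\tau_0]$. Integrating this bound, and using Eq.~(\ref{Phi}) at the two endpoints, gives $|f_1|\le\sqrt\kappa+O(\zeta)$. Squaring proves Eq.~(\ref{up}).

\emph{Proof of Eq.~(\ref{robust}).} Let $\gamma_l$ be the overlap of the normalized output with $\ket{D_N^l}$. Then $|\gamma_1|^2\ge1-\epsilon$ and $\sum_{l\ne1}|\gamma_l|^2\le\epsilon$. Write
\[
\frac{f(z/\sqrt N)}{\sqrt P}=\sum_l\gamma_l\sqrt{\binom Nl N^{-l}}\,z^l=\gamma_1z+r(z).
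\]
The Cauchy--Schwarz inequality gives $|r(z)|\le\sqrt\epsilon\,e^{|z|^2/2}$. Because $r$ has no linear term, it also gives $r'(z)=O(\sqrt\epsilon\,|z|)$ for $|z|\le1$. For small $\epsilon>0$, Rouch\'e's theorem provides a zero in $|z|<2\sqrt\epsilon$. Hence there is a $t_0$ with $N|t_0|^2<4\epsilon$, $f(t_0)=0$ and $|f'(t_0)|=\sqrt{NP}\,[1+O(\epsilon)]$.

Rotate the polarization in every region according to
\[
A_i\to\frac{A_i+t_0B_i}{\sqrt{1+|t_0|^2}},\qquad B_i\to\frac{B_i-\bar t_0A_i}{\sqrt{1+|t_0|^2}} .
\]
This gives a scheme with the same $P$ and with generating polynomial
\[
\frac{(1-\bar t_0t)^N}{(1+|t_0|^2)^{N/2}}\,f\Big(\frac{t+t_0}{1-\bar t_0t}\Big).
\]
At $t=0$ it vanishes and has derivative $(1+|t_0|^2)^{1-N/2}f'(t_0)$. By Eq.~(\ref{fk}), the new output has no $\ket H^{\otimes N}$ component and has fidelity $1-O(\epsilon)$. Equation~(\ref{up}) now gives Eq.~(\ref{robust}).

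\emph{Fermions.} Permanents become determinants, and $f_1=\tr(B\,\mathrm{adj}A)$. If $\det A=0$, the adjugate has rank at most one. Its norm is a product of singular values of $A$, hence at most $1$. So $NPF=|f_1|^2\le1$.

The value $1/N$, known from Ref.~\cite{Mahdavipour}, is attained within our class. Put one fermion in the uniform $V$ mode, and let the other $N-1$ fill the $H$ modes orthogonal to the uniform one. Every amplitude with one $V$ then has modulus $1/N$, and local phase shifts give $\ket{W_N}$ with $P=1/N$.

\section{Generation of Dicke states}\label{app:F}

Let $n=N-k$, and call the regions $\mathrm L_1,\dots,\mathrm L_k,\mathrm R_1,\dots,\mathrm R_n$. The $n$ photons polarized $H$ follow Eq.~(\ref{psij}), with $\ket{\mathrm L}=\sum_i\ket{\mathrm L_i}/\sqrt k$. Each has amplitude $\eta=\sin\alpha/\sqrt{nk}$ to reach a given $\mathrm L_i$.

For the $k$ photons polarized $V$, take the row of amplitudes to be $\nu\mathbf 1^T$ for each $\mathrm R_i$ and $\nu r^T$ for each $\mathrm L_i$. Here $r\in\mathbb C^k$ is chosen below, and $\nu=(nk+k|r|^2)^{-1/2}$. This $N\times k$ matrix has unit Frobenius norm, so Eq.~(\ref{adm}) holds.

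Consider an accepted event with $l$ of the $V$ photons in the L regions and $j=k-l$ in the R regions. The $H$ photons occupy $j$ of the L regions and $n-j$ of the R regions. By appendix~\ref{app:A}, their amplitude is $\eta^jw_j$. The amplitude of the $V$ photons is $\nu^kj!\,l!\,e_l(r)$, where $e_l$ is the $l$th elementary symmetric polynomial.

For fixed $j$ and $c<1$, dominated convergence in Eq.~(\ref{wj}) gives
\[
w_j\to\sum_{m\ge0}\frac{(j+m)!}{m!}(-c)^m=\frac{j!}{(1+c)^{j+1}}.
\]
So $w_0,\dots,w_k$ are positive for large $n$. As in Majorana's representation of symmetric states \cite{Majorana}, we can prescribe all the $e_l(r)$ by taking the entries of $r$ to be the roots of a polynomial. Choose
\[
e_l(r)=\binom kl\frac{w_k}{w_{k-l}}\,\eta^l,\qquad l=1,\dots,k .
\]
Every accepted configuration then has the same amplitude $k!\,w_k(\nu\eta)^k$, and the output is exactly $\ket{D_N^k}$.

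As $n\to\infty$, all these $e_l(r)$ tend to zero. Hence $r\to0$ and $nk\nu^2\to1$. Substituting in $P=\binom Nk(k!\,w_k)^2(\nu\eta)^{2k}$ gives Eq.~(\ref{dlow}).

\end{document}
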